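# A short proof of the quantum Giambelli formula for $G/B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mare showed that polynomial representatives of the Schubert classes in $QH^*(G/B)$ are obtained from the classical ones by inverting the map $f\mapsto f(\Lambda_1,\dots,\Lambda_l)(1)$, where the $\Lambda_i$ are Peterson's operators. We give a short proof of this theorem. The commutator of two of these operators never has to be computed: it vanishes because the ideal in Borel's presentation contains no nonzero polynomial of degree at most one.

## §1 Introduction

The real cohomology ring of the flag manifold $G/B$ is a quotient of a polynomial ring $\mathbb R[\lambda_1,\dots,\lambda_l]$ by an ideal $I_W$ (Borel [B]). Polynomials which represent the Schubert classes in this quotient were constructed by Bernstein, Gelfand and Gelfand [BGG] with the help of divided differences. Section 2 recalls what we need from their work.

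The small quantum cohomology ring has a similar presentation, with additional variables $q_1,\dots,q_l$. Passing from classical to quantum representatives is called *quantization*. It was described for $SL(n,\mathbb C)$ by Fomin, Gelfand and Postnikov [FGP], and for every semisimple $G$ by Mare [M1, Theorem 3.6]. The answer involves operators $\Lambda_1,\dots,\Lambda_l$ on the polynomial ring, introduced by Peterson [P]: these operators commute, and quantization is the inverse of $\psi(f)=f(\Lambda_1,\dots,\Lambda_l)(1)$. We prove all of this again (Lemmas 3.3 and 3.4, Theorem 3.5). We start from the same facts as [M1], namely classical Schubert calculus, the ring axioms for the quantum product, and the quantum Chevalley formula. No result proved in [M1] is used.

The main difficulty is commutativity. The quantum Chevalley formula gives it only modulo $I_W$, whereas $\psi$ is defined on polynomials. In [M1] the product $\Lambda_j\Lambda_i$ is expanded by a commutation formula of Hiller, the symmetric terms are set aside, and the others are tested on the top Schubert class. The proof in [M2], on which [KM] relies, does not need the associativity of the quantum product, but it requires a long analysis of pairs of roots. In the affine setting, [MM] uses an involution on chains in the quantum Bruhat graph.

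We keep from [M1] the idea of appealing to associativity, and we replace the computation by a degree bound (Lemma 2.2). The commutator is a combination of divided differences whose coefficients have degree at most one, and such an operator is determined by its action modulo $I_W$. The theorem is then read off from a single identity, $\pi_q=\pi\psi$. This identity already appears in the proof of [M1, Proposition 3.5], where it is applied to the quantum relations; compare also [KM]. Applying it to all polynomials removes the need for generators of the quantum ideal and for the comparison of multiplication tables which concludes [M1]. We also find that about half as many terms suffice in the formula for $\psi^{-1}$.

## §2 Divided differences and Schubert classes

Let $G$ be a connected, simply connected, semisimple complex Lie group of rank $l$, with Borel subgroup $B$. We write $\Phi^+$ for the positive roots, $\alpha_i$ for the simple roots, $\alpha^\vee$ for the coroot of $\alpha$, and $\lambda_i$ for the fundamental weights. The Weyl group $W$ has simple reflections $s_i$, identity $e$ and length function $\ell$. The Schubert classes $\sigma_w\in H^{2\ell(w)}(G/B)$, $w\in W$, are a basis of the real cohomology.

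We work in $\mathbb R[q,\lambda]=\mathbb R[q_1,\dots,q_l,\lambda_1,\dots,\lambda_l]$, where $W$ acts trivially on the $q_i$. **The degree of a polynomial always means its degree in $\lambda_1,\dots,\lambda_l$.** Let $I_W\subset\mathbb R[\lambda]$ be the ideal generated by the homogeneous $W$-invariants of positive degree, and put $I=I_W\otimes\mathbb R[q]$. By Borel's theorem, the homomorphism of $\mathbb R[q]$-algebras
$$\pi:\mathbb R[q,\lambda]\to H^*(G/B)\otimes\mathbb R[q],\qquad \lambda_i\mapsto\sigma_{s_i},$$
is onto and has kernel $I$.

The divided differences $\Delta_if=(f-s_if)/\alpha_i$ satisfy the Leibniz rule
$$\Delta_i(pf)=(\Delta_ip)f+(s_ip)\Delta_if. \tag{1}$$
They are therefore linear over the $W$-invariants, and they preserve $I$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$, the operator $\Delta_w=\Delta_{i_1}\cdots\Delta_{i_k}$ depends only on $w$, and any product $\Delta_v\Delta_w$ is either $\Delta_{vw}$ or $0$. These facts and the next theorem can be found in [BGG] and [Hi, Ch. IV].

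**Theorem 2.1** (Bernstein–Gelfand–Gelfand). *There are homogeneous polynomials $c_w\in\mathbb R[\lambda]$ of degree $\ell(w)$ such that $\pi(c_w)=\sigma_w$ and*
$$\Delta_vc_w=\begin{cases}c_{wv^{-1}},&\text{if }\ell(wv^{-1})=\ell(w)-\ell(v),\\ 0,&\text{otherwise.}\end{cases} \tag{2}$$

In particular $c_e=1$, and $\Delta_vc_w=\delta_{vw}$ whenever $\ell(v)\ge\ell(w)$.

Denote by $\mathcal M$ the $\mathbb R[q]$-module of all operators on $\mathbb R[q,\lambda]$ of the form
$$T=\sum_{v\in W}p_v\Delta_v,\qquad p_v\in\mathbb R[q,\lambda],\quad \deg p_v\le 1.$$

**Lemma 2.2.** *Let $T\in\mathcal M$.*

(a) *For every $w\in W$, the operator $\Delta_wT$ belongs to $\mathcal M$.*

(b) *If $\pi(Tf)=0$ for all $f$, then $T=0$.*

*Proof.* (a) It suffices to treat $w=s_i$. By (1), $\Delta_iT=\sum_v\big((\Delta_ip_v)\Delta_v+(s_ip_v)\Delta_i\Delta_v\big)$, which is in $\mathcal M$.

(b) Suppose that some coefficient $p_w$ is nonzero, and take such a $w$ of minimal length. Then $Tc_w=p_w$ by (2), so $\pi(p_w)=0$. But $p_w$ is an $\mathbb R[q]$-linear combination of $1,\lambda_1,\dots,\lambda_l$, whose images $\sigma_e,\sigma_{s_1},\dots,\sigma_{s_l}$ are linearly independent over $\mathbb R[q]$. Hence $p_w=0$, a contradiction. ∎

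Choosing a term of minimal length is the usual way to prove that the $\Delta_w$ are linearly independent. The point here is that the degree bound allows the argument to be carried out modulo $I$.

## §3 Quantization

The ring $QH^*(G/B)$ is the module $H^*(G/B)\otimes\mathbb R[q]$ equipped with the quantum product $\circ$. This product is $\mathbb R[q]$-bilinear, commutative and associative, with unit $1$ (see [FP]). Consider the homomorphism of $\mathbb R[q]$-algebras
$$\pi_q:\mathbb R[q,\lambda]\to QH^*(G/B),\qquad\lambda_i\mapsto\sigma_{s_i}.$$
Its kernel is the ideal $I_W^q$ of quantum relations, and it induces the canonical presentation $\mathbb R[q,\lambda]/I_W^q\simeq QH^*(G/B)$. (The surjectivity of $\pi_q$ is well known, and will also follow from our proof. For generators of $I_W^q$, see [K] and Remark 2 below.) The *quantization map*
$$\mathbb R[q,\lambda]/I\to\mathbb R[q,\lambda]/I_W^q$$
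takes the class of $f$ to the class of any polynomial $g$ with $\pi_q(g)=\pi(f)$.

For a positive coroot $\alpha^\vee=\sum_i m_i\alpha_i^\vee$, set $|\alpha^\vee|=\sum_i m_i$ and $q^{\alpha^\vee}=\prod_i q_i^{m_i}$.

**Theorem 3.1** (Quantum Chevalley formula; Peterson [P], Fulton and Woodward [FW, §10]). *For $1\le i\le l$ and $w\in W$,*
$$\sigma_{s_i}\circ\sigma_w=\sigma_{s_i}\sigma_w+\sum_\alpha\lambda_i(\alpha^\vee)\,q^{\alpha^\vee}\sigma_{ws_\alpha},$$
*where $\alpha$ runs over the positive roots with $\ell(ws_\alpha)=\ell(w)+1-2|\alpha^\vee|$.*

The next inequality is known from [P], [BFP] and [M1]. The counting argument which we use in place of the induction of [M1] is also known; compare [BM, Lemma 2.1 and §6].

**Lemma 3.2.** *Every $\alpha\in\Phi^+$ satisfies $\ell(s_\alpha)\le2|\alpha^\vee|-1$.*

*Proof.* The positive roots add up to $2\sum_i\lambda_i$, so $2|\alpha^\vee|=\sum_{\beta\in\Phi^+}\beta(\alpha^\vee)$. The $\beta$ with $s_\alpha\beta>0$ contribute $0$ in total, since $s_\alpha$ permutes them and changes the sign of $\beta(\alpha^\vee)$. For the other $\ell(s_\alpha)$ roots, $\beta-\beta(\alpha^\vee)\alpha$ is negative, so $\beta(\alpha^\vee)\ge1$. One of them is $\alpha$ itself, which contributes $2$. ∎

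Let $\tilde\Phi^+$ consist of the positive roots for which equality holds. Peterson's operators on $\mathbb R[q,\lambda]$ are
$$\Lambda_i=\lambda_i+D_i,\qquad D_i=\sum_{\alpha\in\tilde\Phi^+}\lambda_i(\alpha^\vee)\,q^{\alpha^\vee}\Delta_{s_\alpha}.$$
They belong to $\mathcal M$ and preserve $I$. As Peterson observed, Theorem 3.1 can be rewritten as
$$\pi(\Lambda_if)=\sigma_{s_i}\circ\pi(f),\qquad f\in\mathbb R[q,\lambda]. \tag{3}$$
Indeed, both sides are $\mathbb R[q]$-linear in $f$ and vanish on $I$, so we may take $f=c_w$. By Lemma 3.2,
$$\ell(ws_\alpha)\ \ge\ \ell(w)-\ell(s_\alpha)\ \ge\ \ell(w)+1-2|\alpha^\vee|.$$
A root $\alpha$ occurs in Theorem 3.1 exactly when both inequalities are equalities. By (2), these are exactly the $\alpha\in\tilde\Phi^+$ with $\Delta_{s_\alpha}c_w\neq0$, and for them $\Delta_{s_\alpha}c_w=c_{ws_\alpha}$. This proves (3).

**Lemma 3.3.** *We have $\Lambda_i\Lambda_j=\Lambda_j\Lambda_i$ on $\mathbb R[q,\lambda]$.*

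*Proof.* By Lemma 2.2(a), the operator $\Lambda_i\Lambda_j-\lambda_i\lambda_j=\lambda_iD_j+D_i\Lambda_j$ is in $\mathcal M$. Hence so is $T=\Lambda_i\Lambda_j-\Lambda_j\Lambda_i$. Since $\circ$ is commutative and associative, (3) gives $\pi(Tf)=0$ for all $f$. By Lemma 2.2(b), $T=0$. ∎

We can therefore define the $\mathbb R[q]$-linear map
$$\psi:\mathbb R[q,\lambda]\to\mathbb R[q,\lambda],\qquad\psi(f)=f(q,\Lambda_1,\dots,\Lambda_l)(1).$$
It is inverted by a geometric series, as in [M1].

**Lemma 3.4.** *The map $\psi$ is bijective. If $m$ is a positive integer with $2m>\deg f$, then*
$$\psi^{-1}(f)=\frac{\mathrm{id}-(\mathrm{id}-\psi)^m}{\psi}(f)=\sum_{k=1}^m(-1)^{k-1}\binom mk\psi^{k-1}(f). \tag{4}$$

*Proof.* Expand $(\lambda_{i_1}+D_{i_1})\cdots(\lambda_{i_d}+D_{i_d})(1)$. One term is $\lambda_{i_1}\cdots\lambda_{i_d}$. All the others have degree at most $d-2$, because each $D_i$ lowers the degree. Thus $N=\mathrm{id}-\psi$ lowers the degree by at least two, and $N^mf=0$. The series $\sum_{k\ge0}N^k$ is finite on each polynomial, so it is the inverse of $\psi$. On $f$ it reduces to $\sum_{k=0}^{m-1}(\mathrm{id}-\psi)^k$, which gives (4). ∎

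We come to the main result.

**Theorem 3.5.** *The map $\psi$ sends $I_W^q$ onto $I$, and the quantization map is induced by $\psi^{-1}$. Explicitly, let $c$ be any polynomial with $\pi(c)=\sigma_w$, and let $2m>\deg c$. Then $\sigma_w$ is represented in $\mathbb R[q,\lambda]/I_W^q$ by*
$$\psi^{-1}(c)=\binom m1c-\binom m2\psi(c)+\dots+(-1)^{m-1}\psi^{m-1}(c).$$

*Proof.* Repeated use of (3) gives
$$\pi(\Lambda_{i_1}\cdots\Lambda_{i_d}(1))=\sigma_{s_{i_1}}\circ\cdots\circ\sigma_{s_{i_d}}=\pi_q(\lambda_{i_1}\cdots\lambda_{i_d}).$$
By linearity,
$$\pi_q=\pi\psi.$$
Since $\psi$ is bijective, $\pi_q$ is onto, its kernel is $\psi^{-1}(I)$, and $\pi_q(\psi^{-1}f)=\pi(f)$ for every $f$. The last equation says that $\psi^{-1}$ induces the quantization map. The explicit expression is (4). ∎

For $w\ne e$, the choice $c=c_w$, $m=\ell(w)$ gives the formula of [M1, Theorem 3.6]. The class $\sigma_e$ is represented by $\psi^{-1}(1)=1$. For every $w$ one may take $m=\lfloor\ell(w)/2\rfloor+1$.

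**Remarks.** 1. Lemmas 2.2 and 3.3 serve only to make $f(q,\Lambda_1,\dots,\Lambda_l)$ unambiguous. If one defines $\psi$ by fixing an order for the factors of each monomial, then Lemma 3.4 and Theorem 3.5 hold with the same proofs, and those two lemmas can be omitted.

2\. The description of $I_W^q$ by deformed invariants is a consequence of the theorem, as in [M2, Proposition 2.1]. Let $u_1,\dots,u_l$ be the fundamental $W$-invariants and put $R_k=\psi^{-1}(u_k)$, which reduces to $u_k$ at $q=0$. The $\Lambda_i$ commute with multiplication by $u_k$, so
$$\psi(gR_k)=g(q,\Lambda_1,\dots,\Lambda_l)(u_k)=u_k\,\psi(g)$$
for every $g$. Hence $\psi$ maps the ideal $(R_1,\dots,R_l)$ onto $I$, and this ideal is $I_W^q$.

**Example.** In type $B_2$, take the simple roots $\alpha_1=x_1$ and $\alpha_2=x_2-x_1$, so that $x_1=2\lambda_1-\lambda_2$ and $x_2=\lambda_2$. The operators which replace $x_1$ and $x_2$ are
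$$X_1=x_1+2q_1\Delta_1-q_2\Delta_2+q_1q_2\Delta_1\Delta_2\Delta_1,\qquad X_2=x_2+q_2\Delta_2+q_1q_2\Delta_1\Delta_2\Delta_1.$$
The class $\sigma_{s_1s_2s_1}$ has the classical representative $c=-\frac18(x_1-x_2)(x_1^2-x_2^2)$. Since $(X_1^2-X_2^2)(1)=x_1^2-x_2^2+4q_1$, we get
$$\psi(c)=-\tfrac18(X_1-X_2)(x_1^2-x_2^2+4q_1)=c-\tfrac12q_1(x_1-x_2)-\tfrac12q_2(x_1+x_2).$$
Theorem 3.5 applies with $m=2$ and gives the quantum representative
$$2c-\psi(c)=c+\tfrac12q_1(x_1-x_2)+\tfrac12q_2(x_1+x_2),$$
in agreement with the table in [M1].
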